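\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{Softening and non-associated plasticity with Cosserat effects: global existence up to the localization threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{de}[tw]{Definition}
\newtheorem{cor}[tw]{Corollary}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Sy}{\mathcal S^3}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\id}{\mathbb I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\textbf{\emph{Proof:}}\ }
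\newcommand{\kon}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:}\ }
\begin{document}
\maketitle

\begin{abstract}
\noindent
We study quasistatic, rate-independent plasticity with Armstrong-Frederick hardening, strain softening and non-associated frictional flow, with or without Cosserat effects. The plastic constitutive equations are local and are not regularized. We prove that global solutions with square integrable plastic strain and a pointwise flow rule exist whenever the hardening modulus stays above an explicit critical value. For a classical continuum with periodic boundary conditions this is the Rudnicki-Rice value for the onset of shear bands. The Cosserat coupling lowers it and thereby admits softening. Solutions may then jump in time, along transitions of finite total length. For von Mises materials, and in the periodic case for moderate friction and dilatancy, the value is sharp: above it limits of solutions are solutions, and below it they need not be.
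\end{abstract}

\section{Introduction}
The hardening law of Armstrong and Frederick \cite{AF} is a standard tool in computational plasticity, and it is often combined with other mechanisms. For metals which soften under cyclic loading the yield limit $k$ decreases with the accumulated plastic strain $s$. For soils and rocks it also depends on the pressure. The stress $\sigma$, the plastic strain $p$ and the backstress $b$ then satisfy
\[
|\dev\sigma-b|\le\underbrace{k(\tr\sigma,s)}_{\text{friction, softening}},\qquad
b_t=c\,\dev p_t-\underbrace{d\,|\dev p_t|\,b}_{\text{recall term}} .
\]
Such models lie outside the monotone theory of \cite{Al}. Softening and friction cause a further difficulty. Rudnicki and Rice \cite{RR} computed a critical hardening modulus at which the rate equations lose ellipticity, so that the deformation can localize in an arbitrarily thin band. Their calculation concerns a homogeneous state at one instant. It does not tell whether the evolution problem is solvable above the critical value. For non-associated flow there is even a range above this value in which Hill's second-order work is indefinite, see \cite{Hi,RB}.

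The known existence results weaken the notion of solution or modify the constitutive law. The Armstrong-Frederick law is well-posed at a single material point \cite{BK}. For the boundary value problem Che{\l}mi\'nski \cite{Ch} obtained a reduced energy inequality, and Francfort and Stefanelli \cite{FS} solved a mollified model in a rescaled time. Softening was treated by generalized Young measures in \cite{DDMM}. The results \cite{DDS,BFM,FM} on non-associated flow rely on a mollification in the constitutive equations.

Since the work of M\"uhlhaus and Vardoulakis \cite{MV} and de Borst \cite{dB}, Cosserat continua have been used to prevent localization. The support for this practice consists of bifurcation analyses and computations, see \cite{IW,dBSH,PR}. Neff and Che{\l}mi\'nski \cite{NC} proved that an elastic Cosserat coupling regularizes perfect plasticity, which is monotone. Che{\l}mi\'nski, Neff and Owczarek \cite{CNO} added the same coupling to the Armstrong-Frederick model and asked whether the flow rule then holds pointwise. They proved an energy inequality instead, and in \cite{CNO2} the H\"older continuity of displacements in two dimensions.

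In this paper we determine how much non-monotonicity this coupling can absorb. For von Mises materials, softening is admissible as long as
\[
\inf k'>-\min\Big\{\frac{2\mu\mu_c}{\mu+\mu_c},\ \frac{2\mu\kappa}{2\mu+\lambda}\Big\},
\]
where $\mu,\lambda$ are the Lam\'e constants, $\kappa$ is the bulk modulus and $\mu_c$ is the Cosserat couple modulus. Beyond this bound the set of solutions is not weakly closed. The case of constant $k$ answers the question of \cite{CNO} for Dirichlet conditions. The general theorem allows friction, dilatancy and arbitrary internal variables. For $\mu_c=0$ and periodic conditions it gives global existence down to the Rudnicki-Rice value.

The main step is a compactness theorem which uses neither monotonicity nor spatial regularity. The plastic multiplier is a scalar. After freezing the coefficients it is therefore governed by a self-adjoint operator, even for non-associated flow. This allows us to show that small oscillations of the state stay small.

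\section{The model with softening, friction and Cosserat effects}
Let $\Sy$ and $\so$ denote the symmetric and the skew-symmetric $3\times3$ matrices, and let $\id$ be the identity matrix. We fix $\mu,\lambda,l_c>0$ and $\mu_c\ge0$, and put $\C\ve=2\mu\ve+\lambda(\tr\ve)\id$ and $\kappa=\lambda+\frac23\mu$. The unknowns on $\Omega\times[0,T]$ are the displacement $u\in\R^3$, the microrotation $A\in\so$, the plastic strain $p\in\Sy$ and the internal variables $z\in\R^N$. As in \cite{NC,CNO}, with $\ve(u)=\sym\nabla u$,
\begin{equation}\label{bal}
\begin{aligned}
\dv\big(\sigma+2\mu_c(\sk\nabla u-A)\big)&=-f,\qquad \sigma=\C(\ve(u)-p),\\
-l_c\Delta A&=\mu_c(\sk\nabla u-A).
\end{aligned}
\end{equation}
If $\mu_c=0$, then $A$ is dropped everywhere and we have a classical continuum. We call $w=(\sigma,z)$ the state. The flow rule is
\begin{equation}\label{flow}
p_t=\gamma\,m(w),\quad z_t=\gamma\,h(w),\qquad \gamma\ge0,\quad F(w)\le0,\quad\gamma F(w)=0 .
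\end{equation}
The normal $n$, the friction coefficient $\alpha$, the flow direction $m$ and the hardening modulus $H$ are
\[
n=\partial_\sigma F,\qquad\alpha=\tr n,\qquad m=\dev n+\tfrac13\beta\,\id,\qquad H=-\partial_zF\cdot h,
\]
where $\beta(w)$ is the dilatancy. Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $\nabla F$, $\beta$ and $h$ are bounded and Lipschitz on $\Sy\times\R^N$, and $|n|$ has a positive lower bound on the yield surface $\{F=0\}$.
\end{itemize}
The main example is the law from the introduction. Here $z=(b,s)$ with $b$ symmetric and trace-free, and
\begin{equation}\label{ex}
F=|\dev\sigma-b|-k(\tr\sigma,s),\quad h=\big(c\dev n-d\,\Pi(b),1\big),\quad\beta=\beta(\tr\sigma,s).
\end{equation}
The constants $c,d$ are positive, $k\ge k_{\min}>0$ has a bounded Lipschitz gradient, and $\Pi$ is the projection onto $\{|b|\le c/d\}$. The norm in $F$ is rounded off near the origin, which does not affect \eqref{flow}. The projection is inactive if $|b|\le c/d$ initially, because $b\cdot b_t\le0$ for $|b|>c/d$. On the yield surface
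\begin{equation}\label{exH}
|\dev n|=1,\qquad H\ge\partial_sk,\quad\text{with equality if }b=\tfrac cd\dev n .
\end{equation}

We consider two kinds of boundary conditions.
\begin{itemize}
\item[(D)] $\Omega\subset\R^3$ is a bounded Lipschitz domain, $V=H^1_0(\Omega;\R^3)$ and $W=H^1_0(\Omega;\so)$.
\item[(P)] $\Omega=(0,1)^3$ and $W=H^1_{\rm per}(\Omega;\so)$. The space $V$ is spanned by the periodic $H^1$-fields with mean zero and the dilation $x\mapsto x$.
\end{itemize}
Case (P) describes a periodic cell with prescribed mean distortion and mean pressure. The weak form of \eqref{bal} is $u-u_D\in V$, $A-A_D\in W$ and
\begin{align}
\int_\Omega\big(\sigma+2\mu_c(\sk\nabla u-A)\big)\cdot\nabla v\,dx&=\la f,v\ra&&(v\in V),\label{B1}\\
\int_\Omega 2\mu_c(\sk\nabla u-A)\cdot B-2l_c\nabla A\cdot\nabla B\,dx&=0&&(B\in W).\label{B2}
\end{align}
The data are
\begin{equation}\label{data}
f\in H^1(0,T;V^*),\quad u_D,A_D\in H^1(0,T;H^1(\Omega)),\quad p^0,z^0\in L^2(\Omega).
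\end{equation}
The linear problem \eqref{B1}, \eqref{B2} with $t=0$ and $p=p^0$ determines the initial values $u^0,A^0,\sigma^0$. We require $F(\sigma^0,z^0)\le0$ almost everywhere. The same problem with $p=0$ gives the elastic response $(u^E,A^E)$, with stress
\[
\Sigma=\C\ve(u^E)\in H^1(0,T;L^2(\Omega;\Sy)).
\]

For solutions with jumps we also need the dissipation to be positive.
\begin{itemize}
\item[(A2)] There are $c_1>0$, a $C^1$-function $\psi\ge0$ with $\psi(z^0)\in L^1(\Omega)$, and $\varrho\in H^1(0,T;L^2(\Omega;\Sy))$ such that for almost all $(x,t)$
\[
(\sigma-\varrho(x,t))\cdot m-\nabla\psi\cdot h\ge c_1\quad\text{on }\{F=0\}.
\]
Either $\int_\Omega\varrho\cdot\nabla v\,dx=\la f,v\ra$ for all $v\in V$, or $\beta\equiv0$ and $\varrho=0$.
\end{itemize}
The first alternative is a safe-load condition. For \eqref{ex} with $\beta\equiv0$ the second one holds for all loads, with $\psi=|b|^2/2c$ and $c_1=k_{\min}$.

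\section{Main result}
Let $X=H^1(\Omega;\R^3)\times H^1(\Omega;\so)\times L^2(\Omega;\Sy)\times L^2(\Omega;\R^N)$.

\begin{de}[$L^2$-strong solution]
A strong solution is a map $(u,A,p,z)\in H^1(0,T;X)$ which attains the initial and boundary data, satisfies \eqref{B1} and \eqref{B2} for all $t$, and satisfies \eqref{flow} almost everywhere with some $\gamma\in L^2(\Omega\times(0,T))$.
\end{de}

A softening body may snap back, so we also allow jumps in time. We describe them by a parametrization, following Efendiev and Mielke \cite{EM}. For $\mu_c>0$ put $(A,B)_W=\int_\Omega2l_c\nabla A\cdot\nabla B+2\mu_cA\cdot B\,dx$. The unbalanced moment $D\in W$ is defined by requiring that $(D,B)_W$ equal the left hand side of \eqref{B2}.

\begin{de}[parametrized solution]\label{par}
A parametrized solution consists of a non-decreasing Lipschitz surjection $t:[0,1]\to[0,T]$ and a map $(u,A,p,z)\in H^1(0,1;X)$ attaining the initial data, with the following properties. A prime denotes the derivative with respect to the parameter $\tau\in[0,1]$.
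\begin{enumerate}
\item The boundary conditions and \eqref{B1} hold for all $\tau$, with the data taken at $t(\tau)$.
\item \eqref{flow} holds almost everywhere, with $p',z'$ in place of $p_t,z_t$ and with some $\gamma\in L^2(\Omega\times(0,1))$.
\item For almost all $\tau$ with $D(\tau)\ne0$ we have $t'=0$ and $A'\in[0,\infty)D$.
\end{enumerate}
\end{de}

Thus the flow rule and the balance of forces hold even during a jump, while the microrotation moves in the direction of the unbalanced moment. By property 3, $D$ vanishes at the first parameter at which a given time is reached. Evaluating there, we obtain a function of bounded variation from $[0,T]$ to $X$ which satisfies both balance laws at every time. In particular, the plastic strain never concentrates on a surface.

To define the critical modulus, let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ with Dirichlet or periodic conditions, respectively. Put
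\[
M=\frac{2\mu\kappa}{2\mu+\lambda},\qquad
\theta_c=2\Big(\frac1\mu+\frac1{\mu_c}\Big)^{-1},\qquad
\theta_\Omega=2\Big(\frac1\mu+\frac1{\mu_c}+\frac1{l_c\lambda_1}\Big)^{-1},
\]
with $\theta_c=\theta_\Omega=0$ if $\mu_c=0$. Let $\omega=M/6$ in case (P) and $\omega=\kappa/4$ in case (D); note that $M/6<\kappa/4$. For $0\le\theta<M$ define
\[
H_\theta=\omega(\alpha-\beta)^2+\frac{M\theta}{6(M-\theta)}(\alpha+\beta)^2-\theta|\dev n|^2 .
\]
Our hypothesis is that, for some $\theta\in[0,M)$ with $\theta\le\theta_c$ and some $c_0>0$,
\begin{equation}\label{E}
H\ge H_\theta+c_0\quad\text{on }\{F=0\}.
\end{equation}

\begin{tw}[Main existence result]\label{main}
Assume \eqref{E}, and let the data be as in Section 2.
\begin{itemize}
\item[(a)] If $\theta\le\theta_\Omega$, which is always the case for $\mu_c=0$, then there exists a strong solution on $[0,T]$.
\item[(b)] If $\mu_c>0$ and (A2) holds, then there exists a parametrized solution.
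\end{itemize}
\end{tw}

We compare \eqref{E} with the localization criterion. For a unit vector $\xi$ let $\hat G(\xi)$ be the symmetric operator on $\Sy$ with
\begin{equation}\label{sym0}
\hat G(\xi)p\cdot p=\min_{a\in\R^3}\Big\{\C(p-\sym a\otimes\xi)\cdot(p-\sym a\otimes\xi)+2\mu_c|\sk a\otimes\xi|^2\Big\}.
\end{equation}
The rate equations lose ellipticity in the direction $\xi$ when
\[
L(w,\xi)=H(w)+n(w)\cdot\hat G(\xi)m(w)
\]
vanishes. For $\mu_c=0$ this is the criterion of \cite{RR}.

\begin{de}
The material is called stable if the following holds for every $T>0$. Whenever the data of a sequence of strong solutions converge in the norms of \eqref{data} and the multipliers are bounded in $L^2(\Omega\times(0,T))$, every weak limit point in $H^1(0,T;X)$ is a strong solution for the limit data.
\end{de}

\begin{tw}\label{stab}
(a) If \eqref{E} holds, then the material is stable.\\
(b) If $L(w,\xi)<0$ for some $\xi$ and some $w$ with $F(w)=0$, then it is not stable.
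\end{tw}

\begin{cor}[sharpness]\label{sharp}
Consider the law \eqref{ex} in one of the following cases.
\begin{itemize}
\item[(i)] $k=k(s)$ and $\beta=0$, with conditions (D) or (P). Put $H_{\rm cr}=-\min\{\theta_c,M\}$.
\item[(ii)] $\theta_c<M$ and $|\alpha+\beta|\le\sqrt6\,(1-\theta_c/M)$, with conditions (P). Put
\[
H_{\rm cr}=\frac M6\Big((\alpha-\beta)^2+\frac{\theta_c}{M-\theta_c}(\alpha+\beta)^2\Big)-\theta_c .
\]
\end{itemize}
If $\inf(\partial_sk-H_{\rm cr})>0$, then \eqref{E} holds, so Theorem \ref{main} applies and the material is stable. If $\inf(\partial_sk-H_{\rm cr})<0$, then it is not stable.
\end{cor}

For $\mu_c=0$ the value in (ii) equals $\mu\frac{1+\nu_P}{9(1-\nu_P)}(\alpha-\beta)^2$, where $\nu_P$ is Poisson's ratio. This is the critical modulus of \cite{RR} for the least favourable deviatoric direction.

The last theorem concerns shear bands directly.

\begin{tw}\label{band}
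Assume \eqref{E} and (P).
\begin{itemize}
\item[(a)] If $\theta\le\theta_\Omega$ and $\Sigma,p^0,z^0$ do not depend on $x$, then $\sigma,p,z$ do not depend on $x$ for any strong solution.
\item[(b)] Let $\mu_c>0$ and $L_c=\sqrt{l_c/\mu_c}$. There are $\vartheta,C>0$, independent of $l_c$ and of the data, such that the following holds for every parametrized solution and almost all $\tau$ with $D(\tau)=0$. If $\Omega$ is divided into equal cubes of side at most $L_c$ and $Z=\{\gamma(\tau)>0\}$ fills at most the fraction $\vartheta$ of each of them, then $\|\gamma\|_{L^2(Z)}\le C\|(\Sigma\circ t)'\|_{L^2(Z)}$.
\end{itemize}
\end{tw}

Part (a) excludes every inhomogeneous bifurcation from a homogeneous test, planar or not. Part (b) says that, outside the jumps, a plastic zone much thinner than $L_c$ cannot flow much faster than it is loaded.

We do not claim uniqueness, and the sharpness refers to stability rather than to non-existence. Yield surfaces with corners are not covered. Neither are the traction conditions admitted in \cite{CNO}.

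The proof of Theorem \ref{main} takes three sections. We construct approximate solutions, prove their compactness and pass to the limit. The remaining statements are proved in Section 7.

\section{Existence for the viscous approximation}
In Sections 4--6 we assume \eqref{E}. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2$. We subtract $(u^E,A^E)$ and denote the differences again by $(u,A)\in V\times W$. By Korn's inequality the energy
\[
\E(u,A,p)=\int_\Omega\tfrac12\C(\ve(u)-p)\cdot(\ve(u)-p)+\mu_c|\sk\nabla u-A|^2+l_c|\nabla A|^2\,dx
\]
is coercive on $V\times W$ for fixed $p$. Let $U(p,A)$ be its minimizer with respect to $u$, and define
\[
Gp=\C\big(p-\ve(U(p,0))\big),\quad JA=\C\ve(U(0,A)),\quad(\A u,B)_W=2\mu_c\la\nabla u,B\ra .
\]
The operators $J:W\to L^2$ and $\A:V\to W$ are compact, because $W$ embeds compactly into $L^2$. Equation \eqref{B1} says that $u=U(p,A)$, and then
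\begin{equation}\label{red}
\sigma=\Sigma-Gp+JA,\qquad D=\A U(p,A)-A .
\end{equation}
If in addition $D=0$, then $(u,A)$ is a bounded linear function of $p$, and we write $\sigma=\Sigma-G_1p$. Both $G$ and $G_1$ are self-adjoint, with
\[
\la Gp,p\ra=2\min_u\E(u,0,p),\qquad\la G_1p,p\ra=2\min_{u,A}\E(u,A,p).
\]
The analogue of $G$ on $\R^3$ is the Fourier multiplier $G_0$ with symbol $\hat G(\xi/|\xi|)$. On a cube $Q$ let $\bar v$ denote the mean of $v$, let $Pv=v-\bar v$, and put
\[
G_Qp=P\big((G_0Pp)|_Q\big)+2\mu\dev\bar p,
\]
where $Pp$ is extended by zero.

The function $\tilde H=\max\{H,H_\theta+c_0\}$ is bounded and Lipschitz, and it equals $H$ on the yield surface. For an operator $\G$ and a measurable state field $w$ we define, on scalar functions,
\[
K[w]v=n(w)\cdot\G(v\,m(w))+\tilde H(w)v .
\]

\begin{lem}[coerciveness of the rate problem]\label{coer}
Let $\G=G$ or $\G=G_Q$, or let $\theta\le\theta_\Omega$ and $\G=G_1$. Then for every measurable $w$
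\begin{equation}\label{acc}
\la K[w]v,v\ra\ge c_0\|v\|^2\qquad(v\in L^2).
\end{equation}
\end{lem}

\pf Split $\dev p=p_1\sqrt{3/2}\,\dev(\xi\otimes\xi)+p_2+p_3$ orthogonally, where $p_1\in\R$, $p_2=\sym a\otimes\xi$ with $a\perp\xi$, and $p_3\xi=0$. The minimizations in \eqref{sym0} parallel and perpendicular to $\xi$ decouple and give
\begin{equation}\label{symb}
\hat G(\xi)p\cdot p=M\big(p_1-\sqrt{2/3}\,\tr p\big)^2+\theta_c|p_2|^2+2\mu|p_3|^2 .
\end{equation}
We have $\theta\le\theta_c<2\mu$ and $\min_x\{M(x-y)^2-\theta x^2\}=-M\theta y^2/(M-\theta)$. By Plancherel's theorem, $\G=G_0$ therefore satisfies
\begin{equation}\label{two}
\la\G p,p\ra\ge\theta\|\dev p\|^2-\frac{2M\theta}{3(M-\theta)}\|\tr p\|^2,\qquad
\la\G(v\id),v\id\ra\le36\,\omega\|v\|^2 .
\end{equation}
The operator $2\mu\dev$ satisfies \eqref{two} as well, and hence so does $G_Q$. The same is true of $G$ in case (P), since its symbol is $\hat G$ at non-zero frequencies and $2\mu\dev$ at frequency zero. In case (D), extension by zero gives $\la Gp,p\ra\ge\la G_0p,p\ra$, and the choice $u=0$ gives $\la G(v\id),v\id\ra\le9\kappa\|v\|^2$.

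For $G_1$ the second inequality follows from $G_1\le G$. Poincar\'e's inequality yields
\begin{equation}\label{series}
\mu_c\|\sk\nabla u-A\|^2+l_c\|\nabla A\|^2\ge\Big(\frac1{\mu_c}+\frac1{l_c\lambda_1}\Big)^{-1}\|\sk\nabla u\|^2;
\end{equation}
in case (P) we use that $\sk\nabla u$ has mean zero. Thus $G_1$ dominates the operator $G$ for a smaller couple modulus, for which $\theta_c$ becomes $\theta_\Omega$. This gives the first inequality.

Finally we polarize, as in the comparison solid of \cite{RB}. With $p=v(n+m)/2$ and $\phi=v(\alpha-\beta)/6$ we have $vn=p+\phi\id$ and $vm=p-\phi\id$. Hence
\[
\la vn,\G(vm)\ra=\la\G p,p\ra-\la\G(\phi\id),\phi\id\ra\ge-\int H_\theta(w)v^2 ,
\]
and \eqref{acc} follows.\kon

Suppose that $(\sigma,p,z)\in H^1(L^2)$ and $\gamma\in L^2(L^2)$ satisfy \eqref{flow}, and put $\Xi=\sigma_t+\G p_t$. By the chain rule
\begin{equation}\label{Ft}
F(w)_t=n(w)\cdot\Xi-K[w]\gamma .
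\end{equation}
The left hand side vanishes almost everywhere on $\{F(w)=0\}$, and $\gamma$ vanishes elsewhere. Testing with $\gamma$, we find for almost all times
\begin{equation}\label{rate}
\|\gamma\|\le C\|\Xi\|_{L^2(\{\gamma>0\})},\qquad\|\sigma_t\|\le C\|\Xi\| .
\end{equation}

We now add a viscosity $\nu>0$ to the equation for the microrotation and allow a small change of the load. The flow rule is left as it is.

\begin{tw}\label{appr}
For every $\nu>0$ there are Lipschitz maps $\Sigma^\nu,\sigma,p,z:[0,T]\to L^2$ and $A:[0,T]\to W$, and $\gamma\in L^\infty(0,T;L^2)$, which satisfy the initial conditions, \eqref{flow} and
\begin{equation}\label{visc}
\sigma=\Sigma^\nu-Gp+JA,\qquad\nu A_t=\A U(p,A)-A,
\end{equation}
with $\Sigma^\nu(0)=\Sigma(0)$ and $\|\Sigma^\nu_t-\Sigma_t\|_{L^2(L^2)}\le\nu$. If $\theta\le\theta_\Omega$, the same holds with \eqref{visc} replaced by $\sigma=\Sigma^\nu-G_1p$.
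\end{tw}

\pf We treat \eqref{visc}. For the last statement one omits $A$ and replaces $G$ by $G_1$.

\step1 Choose $\hat\Sigma\in C^1([0,T];L^2)$ with $\|\hat\Sigma_t-\Sigma_t\|_{L^2(L^2)}\le\nu/2$. Call a tuple admissible on $[0,t_1]$ if it has the stated regularity there and satisfies the initial conditions, \eqref{flow}, \eqref{visc} and
\[
\|\Sigma^\nu_t-\hat\Sigma_t\|\le\frac{\nu}{2\sqrt T}\quad\text{for almost all }t\le t_1 .
\]
By \eqref{rate}, $\|\gamma\|+\|\sigma_t\|+\|A_t\|_W\le C_\nu(1+\|p\|+\|A\|_W)$. Gronwall's lemma shows that admissible tuples are uniformly Lipschitz. Ordered by extension, every chain therefore has an upper bound, and Zorn's lemma gives a maximal tuple. It remains to extend an admissible tuple when $t_1<T$.

\step2 Freeze all quantities at $t_1$, and put $Z=\{F(w)=0\}$ and $\Xi_0=\hat\Sigma_t+\nu^{-1}JD$. By \eqref{acc} and the Lions-Stampacchia theorem \cite{LS}, the variational inequality
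\[
\la K[w]\gamma_0-n\cdot\Xi_0,\,v-\gamma_0\ra\ge0
\]
has a solution $\gamma_0$ in the cone of non-negative $v\in L^2$ vanishing outside $Z$. For $\dot\sigma=\Xi_0-G(\gamma_0m)$ this means that
\[
n\cdot\dot\sigma-H\gamma_0\le0,\qquad\gamma_0\,(n\cdot\dot\sigma-H\gamma_0)=0\qquad\text{on }Z .
\]

\step3 We continue the state separately at each point $x$. If $x\notin Z$, or if $n\cdot\dot\sigma<H\gamma_0$, then $\gamma_0(x)=0$. In this case we put $\gamma=0$, move with $\sigma_t=\dot\sigma(x)$ until the first time after $t_1$ at which $F=0$, and then stop. At all other points we put $\gamma=\gamma_0(x)$ and solve
\begin{equation}\label{slide}
\sigma_t=\dot\sigma-\frac{n(w)\cdot\dot\sigma-\gamma_0H(w)}{|n(w)|^2}\,n(w),\qquad z_t=\gamma_0h(w),\qquad p_t=\gamma_0m(w).
\end{equation}
This equation conserves $F$, so by (A1) its solution is global and stays on the yield surface.

The resulting paths satisfy \eqref{flow} and are measurable in $x$. Their rates $(\sigma_t,p_t)$ are bounded by $C(|\dot\sigma|+\gamma_0)$ and converge pointwise to $(\dot\sigma,\gamma_0m)$ as $t\downarrow t_1$. Now define $A$ and $\Sigma^\nu$ by \eqref{visc}. By dominated convergence, $\Sigma^\nu_t-\hat\Sigma_t\to0$ in $L^2$ as $t\downarrow t_1$. Hence the extension is admissible on a longer interval.\kon

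\section{Compactness of the approximate solutions}
We first work on a cube $Q$ with normalized Lebesgue measure. Let $\G$ be an operator with the following properties:
\begin{itemize}
\item[(G1)] $\G$ is bounded on $L^2(Q;\Sy)$ and on $L^4(Q;\Sy)$, and \eqref{acc} holds;
\item[(G2)] $\G$ commutes with $P$, and for all constant $n,m\in\Sy$ the scalar operator $v\mapsto n\cdot\G(vm)$ is self-adjoint.
\end{itemize}
The operators $G_Q$ satisfy (G1) uniformly in $Q$, by Mikhlin's theorem and Lemma \ref{coer}. They satisfy (G2) because $n\cdot\hat G(\xi)m$ is real and even, whether or not $n=m$.

\begin{tw}[stability of homogeneous states]\label{hom}
There is $\eta\in(0,1]$, depending only on the material and the constants in (G1), with the following property. Let $(\sigma,p,z)\in H^1(t_0,t_1;L^2(Q))$ and $\gamma\in L^2(t_0,t_1;L^2(Q))$ satisfy \eqref{flow}. Put $\Xi=\sigma_t+\G p_t$ and $g=\|\sigma_t\|+\|\gamma\|$. If $0<\delta_0\le\frac12$ and
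\[
\int_{t_0}^{t_1}g\,dt\le\eta,\qquad\|Pw(t_0)\|+\int_{t_0}^{t_1}\|P\Xi\|\,dt\le\eta\delta_0,
\]
then $\|Pw(t)\|\le\sqrt{\delta_0}$ for all $t\in[t_0,t_1]$.
\end{tw}

\pf The growth of $Pw$ is driven by $P\gamma$. We sort the times into dyadic classes according to the ratio $\|P\gamma\|/\bar\gamma$ and control each class by its own Lyapunov function. Only about $\log(1/\delta_0)$ classes will occur. Below, $O(\zeta)$ denotes a function whose $L^2$-norm is at most $C\zeta$.

\step1 \emph{Freezing the coefficients.} Put
\[
\delta(t)=\delta_0+\int_{t_0}^t\|Pw_t\|,\qquad\zeta=g\delta+\|P\Xi\|,\qquad y=F(w)\le0 .
\]
Then $\|Pw\|\le\delta$ and $\int\zeta/\delta\,dt\le2\eta$. Write $K=K[w]$ and $K_0=K[\bar w]$. The operator $K_0$ is self-adjoint and commutes with $P$, and $k_0=K_01\ge c_0$ is constant in space. The norms $|v|_t=\la K_0(t)v,v\ra^{1/2}$ are uniformly equivalent to $\|v\|$. Since $|\bar w_t|\le Cg$, there is a constant $C_1$ such that
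\begin{equation}\label{metric}
|v|_{r}\le e^{\Gamma(t)-\Gamma(r)}|v|_t\quad(r\le t),\qquad\text{where }\Gamma(t)=C_1\int_{t_0}^tg\le C_1 .
\end{equation}
Put $\rho=|P\gamma|_t$. From $P\sigma_t=P\Xi-\G P(\gamma m)$ and $Pz_t=P(\gamma h)$ we get
\begin{equation}\label{growth}
\delta_t\le C(\rho+\zeta).
\end{equation}
Furthermore $n(w)\cdot\Xi=\phi+O(\zeta)$, where $\phi=n(\bar w)\cdot\bar\Xi$ is constant in space and $|\phi|\le Cg$. Hence \eqref{Ft} gives
\begin{equation}\label{Py}
Py_t=-K_0P\gamma+e,\qquad e=-P(K-K_0)\gamma+O(\zeta).
\end{equation}

Let $Z=\{y(t)=0\}$ and define $K_Zv=1_ZK(1_Zv)+1_{Z^c}v$. For almost all $t$ we have $y_t=0$ on $Z$ and $\gamma=0$ outside $Z$, so that
\begin{equation}\label{KZ}
K_Z\gamma=\phi1_Z+O(\zeta).
\end{equation}
The operators $K_Z$ are uniformly coercive on $L^2$ and uniformly bounded on $L^2$ and $L^4$. For a small fixed $\epsilon>0$, the $L^2$-norm of the operator $1-\epsilon K_Z$ is therefore uniformly less than $1$. By the Riesz-Thorin theorem the same holds in $L^q$ for some fixed $q\in(2,4)$, as in Meyers' argument \cite{Me}. Thus $K_Z^{-1}$ is uniformly bounded on $L^2$ and $L^q$.

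Put $a=1-2/q$. The differences between the coefficients of $K$ and $K_0$ are bounded and are $O(\delta)$. Their $L^{2/a}$-norms are thus at most $C\delta^a$. Since $\G$ maps constants to constants, H\"older's inequality gives
\begin{equation}\label{KK}
\|(K-K_0)1\|\le C\delta,\qquad\|(K-K_0)v\|\le C\delta^a\|v\|_{L^q}.
\end{equation}
Writing $\gamma=\bar\gamma+P\gamma$, we also see that
\begin{equation}\label{crude}
\|e\|\le C(\rho+\zeta).
\end{equation}

\step2 \emph{A better bound for $e$.} Let $\Lambda$ be a large constant, to be fixed in Step 4. The constants $C$ do not depend on it. Call $t$ \emph{active} if $\rho>\Lambda\zeta$. At an active time $\bar\gamma>0$, and we define
\[
\varsigma=\rho/\bar\gamma,\qquad\varsigma_*=\min\{\varsigma,1/\varsigma\}.
\]
We claim that at almost all active times
\begin{equation}\label{claim}
\varsigma_*\ge\Lambda\delta/C,\qquad\|e\|\le C\zeta+C\rho\,(\delta/\varsigma_*)^a .
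\end{equation}
Test \eqref{KZ} with $\gamma$ and use $\zeta\le C\|\gamma\|/\Lambda$. For large $\Lambda$ this gives $\|\gamma\|^2\le Cg\bar\gamma$, hence $\rho\le Cg/\varsigma$. Also $\rho=\varsigma\bar\gamma\le g\varsigma$. Therefore $\Lambda g\delta<\rho\le Cg\varsigma_*$, which is the first inequality.

By \eqref{KK}, the second one follows if we show that
\begin{equation}\label{split}
\gamma=\gamma_1+\gamma_2+O(\zeta),\quad\gamma_1\in\R,\quad|\gamma_1|\le Cg,\quad\|\gamma_2\|_{L^q}\le C\rho\,\varsigma_*^{-a}.
\end{equation}
From \eqref{KZ} and the fact that $\gamma$ vanishes outside $Z$ we have
\[
|\phi|\,|Z|^{1/2}\le C\|\gamma\|,\qquad\bar\gamma\le|Z|^{1/2}\|\gamma\|,\qquad\bar\gamma\,|Z^c|^{1/2}\le\|P\gamma\| .
\]
If $\varsigma>1$, then $\|\gamma\|\le C\rho$ and $|Z|^{-1/2}\le C\varsigma$. We take $\gamma_1=0$ and $\gamma_2=\phi K_Z^{-1}1_Z$, and obtain
\[
\|\gamma_2\|_{L^q}\le C|\phi|\,|Z|^{1/2}|Z|^{-a/2}\le C\rho\,\varsigma^a .
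\]
If $\varsigma\le1$, then $\|\gamma\|\le C\bar\gamma$, $|\phi|\le C\bar\gamma$ and $|Z^c|\le C\varsigma^2$. By \eqref{KK},
\[
K_Z1=k_01_Z+Y+O(\delta),\qquad Y=1_{Z^c}-1_ZK1_{Z^c},\qquad\|Y\|_{L^q}\le C\varsigma^{1-a}.
\]
Hence \eqref{split} holds with $\gamma_1=\phi/k_0$ and $\gamma_2=-\gamma_1K_Z^{-1}Y$. This proves \eqref{claim}.

\step3 \emph{The Lyapunov functions.} Fix an integer $i$ and a sign, and put $R(t)=(2^i\delta(t))^{\pm1}$. Let $I_i^\pm$ be the set of active times with $R/2<\varsigma\le R$, where we require $\varsigma\le1$ for the sign $+$ and $\varsigma>1$ for the sign $-$. We claim that
\begin{equation}\label{class}
\int_{I_i^\pm}\frac\rho\delta\,dt\le C\eta+C\int_{t_0}^{t_1}\frac{\|e\|}\delta\,dt .
\end{equation}
Define
\[
\mathcal C(t)=\{v\in L^2:\ \bar v=0,\ v\ge-1,\ |v|_t\le R(t)\},\quad
\Psi(t)=\frac{e^{-\Gamma(t)}}{R(t)\delta(t)}\max_{v\in\mathcal C(t)}\la v,y(t)\ra .
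\]
The maximum is the dual form of a Pasch-Hausdorff envelope of the convex functional $\operatorname{ess\,sup}Py$. We have $\Psi\ge0$ and $\Psi(t_0)\le C\|Py(t_0)\|/\delta_0\le C\eta$.

Let $v$ be any maximizer at time $t$, and let $r<t$. By \eqref{metric},
\[
e^{\Gamma(r)-\Gamma(t)}\min\{1,R(r)/R(t)\}\,v\in\mathcal C(r).
\]
Since $\delta$ is non-decreasing, for both signs
\[
\frac{\min\{1,R(r)/R(t)\}}{R(r)\delta(r)}\ge\frac1{R(t)\delta(t)} .
\]
Together with $\Psi(r)\ge0$ this yields
\[
\Psi(t)-\Psi(r)\le\frac{e^{-\Gamma(t)}}{R(t)\delta(t)}\la v,y(t)-y(r)\ra\le\frac C{\delta_0}\int_r^t\|y_t\| .
\]
Thus $\Psi$ is the sum of an absolutely continuous and a non-increasing function, and $\Psi(t_1)-\Psi(t_0)\le\int\Psi_t\,dt$. By \eqref{Py}, for almost all $t$ and \emph{every} maximizer $v$,
\begin{equation}\label{Psi}
\Psi_t\le-\frac{e^{-\Gamma}}{R\delta}\la K_0v,P\gamma\ra+C\frac{\|e\|}\delta .
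\end{equation}

We now choose $v$. If $\gamma(t)=0$, the first term on the right vanishes. Otherwise put $v_*=P\gamma/\bar\gamma$, so that $|v_*|_t=\varsigma$. For every $v\ge-1$ with mean zero,
\[
\la v,y\ra=\la1+v,y\ra-\bar y\le-\bar y=\la v_*,y\ra ,
\]
because $y\le0$ and $\gamma y=0$. Let $v$ be the maximizer of least norm $|\cdot|_t$. Moving from $v$ towards $v_*$ preserves the conditions $\bar v=0$ and $v\ge-1$ and does not decrease $\la v,y\ra$. It therefore cannot decrease the norm. Hence $\la K_0v,v_*\ra\ge|v|_t^2\ge0$, and the first term on the right of \eqref{Psi} is non-positive.

For $t\in I_i^\pm$ the function $v_*$ belongs to $\mathcal C(t)$ and is itself a maximizer. It gives $\la K_0v_*,P\gamma\ra=\varsigma\rho\ge R\rho/2$. Altogether
\[
\Psi_t\le-\tfrac12e^{-C_1}\frac\rho\delta\,1_{I_i^\pm}+C\frac{\|e\|}\delta ,
\]
and integration proves \eqref{class}.

\step4 \emph{Summation.} The sets $I_i^\pm$ cover the active times, and $2^{i-1}\le\varsigma_*/\delta\le2^{i+1}$ on $I_i^\pm$. By \eqref{claim}, only indices with $\Lambda/C\le2^i\le2/\delta_0$ occur. Let $\Theta<\infty$ be the largest of the left hand sides in \eqref{class}. Using \eqref{crude} at inactive times and \eqref{claim} at active times, we obtain
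\[
\Theta\le C\Lambda\eta+C\Theta\sum_{2^i\ge\Lambda/C}2^{-ai}\le C\Lambda\eta+C\Lambda^{-a}\Theta .
\]
Fix $\Lambda$ so large that the last term can be absorbed. Then $\Theta\le C\Lambda\eta$. There are at most $C\log(1/\delta_0)$ classes, so \eqref{growth} gives
\[
\log\frac{\delta(t_1)}{\delta_0}\le C\int_{t_0}^{t_1}\frac{\rho+\zeta}\delta\,dt\le C\Lambda\eta\log\frac1{\delta_0}.
\]
Choosing $\eta$ with $C\Lambda\eta\le\frac12$, we get $\delta(t_1)\le\sqrt{\delta_0}$.\kon

An interval with $\int g\,dt\le\Gamma_0$ can be divided into $\lceil\Gamma_0/\eta\rceil$ pieces with $\int g\,dt\le\eta$. Applying Theorem \ref{hom} to one piece after another, we find for all $\Gamma_0,\epsilon>0$ a number $\epsilon_1>0$ such that
\begin{equation}\label{iter}
\int g\,dt\le\Gamma_0,\quad\|Pw(t_0)\|+\int\|P\Xi\|\,dt\le\epsilon_1\quad\Longrightarrow\quad\sup_t\|Pw(t)\|\le\epsilon .
\end{equation}
We apply this on small cubes in $\Omega$.

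\begin{tw}[compactness]\label{comp}
Let $(\sigma_j,p_j,z_j)\rightharpoonup(\sigma,p,z)$ in $H^1(0,S;L^2(\Omega))$ and $\gamma_j\rightharpoonup\gamma$ in $L^2(0,S;L^2(\Omega))$. Suppose that \eqref{flow} holds for every $j$, that $w_j(0)$ converges in $L^2$, and that
\[
\sigma_j=\Sigma_j\circ t_j-Gp_j+JA_j .
\]
Here $\Sigma_j$ converges in $H^1(0,T;L^2)$, the maps $t_j:[0,S]\to[0,T]$ are non-decreasing and Lipschitz, and $A_j$ is bounded in $H^1(0,S;W)$. Then $w_j\to w$ in $C([0,S];L^1(\Omega))$, and the limit satisfies \eqref{flow}.
\end{tw}

\pf It suffices to argue along a subsequence. Let $(e_i)$ be an orthonormal basis of $L^2(\Omega;\Sy)$. We may assume that the measures $(\int_0^S|p_j'|^2d\tau)\,dx$ converge weakly to a measure $\pi$ on $\bar\Omega$, and that $\int_0^S\la p_j',e_i\ra^2d\tau\to a_i$ for every $i$. Then $\sum a_i<\infty$.

\step1 For $\ell>0$ fix a cubic grid of side $\ell$ whose faces are $\pi$-null. Let $Q$ range over its cubes with $\bar Q\subset\Omega$. Define operators on $L^2(\Omega)$ by
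\[
(P_\ell v)|_Q=P(v|_Q),\qquad(R_\ell p)|_Q=P\big(G_Q(p|_Q)-(Gp)|_Q\big),
\]
with value zero outside these cubes. As $\ell\to0$, $P_\ell$ tends to zero strongly. Since $\|R_\ell p\|\le C\|P_\ell p\|+\|P_\ell Gp\|$, the operators $R_\ell$ are uniformly bounded and tend to zero strongly as well. We claim that
\begin{equation}\label{R}
\lim_{\ell\to0}\limsup_{j\to\infty}\|R_\ell p_j'\|_{L^2(L^2)}=0 .
\end{equation}

Let $\chi:\bar\Omega\to[0,1]$ be continuous and vanish near the faces. Then $p\mapsto R_\ell(\chi p)$ is compact. Indeed, the difference of the displacements which define $G(\chi p)$ and $G_0(1_Q\chi p)$ solves the elliptic system
\[
(\mu+\mu_c)\Delta v+(\lambda+\mu-\mu_c)\nabla\dv v=0
\]
in a fixed neighbourhood of $\bar Q$. By interior regularity its gradient is bounded in $H^1(Q)$ in terms of $\|p\|$. The mean values in $G_Q$ contribute an operator of finite rank.

Let $\Pi_I$ be the projection onto the span of $e_1,\dots,e_I$. Split $p_j'$ into $\Pi_Ip_j'$, $(\Pi_{I'}-\Pi_I)p_j'$ and $(1-\Pi_{I'})p_j'$. By compactness, $\|R_\ell\chi(1-\Pi_{I'})\|\to0$ as $I'\to\infty$. Therefore
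\[
\limsup_j\|R_\ell p_j'\|_{L^2(L^2)}\le C\|R_\ell\chi\Pi_I\|+C\Big(\sum_{i>I}a_i\Big)^{1/2}+C\Big(\int(1-\chi)^2d\pi\Big)^{1/2}.
\]
Let first $\chi\uparrow1$ off the faces, then $\ell\to0$, and then $I\to\infty$. This proves \eqref{R}.

\step2 On each cube put $\Xi_j=\sigma_j'+G_Qp_j'$. Then $P\Xi_j$ is the restriction to $Q$ of
\[
P_\ell(\Sigma_j\circ t_j)'+P_\ell JA_j'+R_\ell p_j' .
\]
The $L^1(0,S;L^2)$-norm of the first term is at most $\int_0^T\|P_\ell\Sigma_{j,t}\|\,dt$. Moreover $\|P_\ell J\|_{W\to L^2}\to0$, because $J$ is compact. Hence all three terms tend to zero in $L^1(0,S;L^2)$ in the iterated limit of \eqref{R}, and $P_\ell w_j(0)$ does so in $L^2$. Writing $\|\cdot\|_Q$ for the normalized norm, we deduce by the Cauchy-Schwarz inequality that
\begin{gather*}
\lim_{\ell\to0}\limsup_j\sum_Q|Q|\Big(\|Pw_j(0)\|_Q+\int_0^S\|P\Xi_j\|_Q\,d\tau\Big)=0,\\
\sum_Q|Q|\int_0^S\big(\|\sigma_j'\|_Q+\|\gamma_j\|_Q\big)d\tau\le C .
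\end{gather*}
Fix $\Gamma_0$ and $\epsilon$. By Chebyshev's inequality, the cubes to which \eqref{iter} applies cover $\Omega$ up to a set of measure $C/\Gamma_0+o(1)$. On that set we use the bound for $w_j$ in $C([0,S];L^2)$. Let $E_\ell w_j$ be the mean of $w_j$ on each cube $Q$ and zero elsewhere. Then
\[
\limsup_{\ell\to0}\limsup_j\|w_j-E_\ell w_j\|_{C([0,S];L^1)}\le\epsilon|\Omega|+C\Gamma_0^{-1/2},
\]
and the right hand side is arbitrarily small. For fixed $\ell$ the sequence $E_\ell w_j$ is relatively compact by the Arzel\`a-Ascoli theorem. Thus $w_j$ is totally bounded in $C([0,S];L^1)$ and converges to $w$.

\step3 The bounded functions $m(w_j)$, $h(w_j)$ and $\max\{F(w_j),-1\}$ now converge strongly in $L^2(\Omega\times(0,S))$. We may therefore pass to the limit in their products with $\gamma_j$, which gives \eqref{flow}.\kon

\section{Proof of the Main Theorem \ref{main}}
For part (b) we need a bound for the length of the approximate trajectories. Its first step follows a familiar pattern in vanishing viscosity analysis, cf.\ \cite{KRZ}.

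\begin{tw}[Energy estimate]\label{len}
Let $\mu_c>0$ and assume (A2). For all small $\nu$ the solutions of \eqref{visc} from Theorem \ref{appr} satisfy
\[
\int_0^T\big(\|\gamma\|+\|\sigma_t\|+\|A_t\|_W\big)dt\le C,
\]
where $C$ does not depend on $\nu$.
\end{tw}

\pf\step1 Write the second equation in \eqref{visc} as $\nu A_t+B_2A=B_1p$. The operator $B_1=\A U(\cdot,0):L^2\to W$ is compact, and
\[
(B_2A,A)_W=2\E(U(0,A),A,0)\ge c_2\|A\|_W^2
\]
with $c_2>0$. Differentiating in time and testing with $A_t$, we get
\[
\nu\frac d{dt}\|A_t\|_W+c_2\|A_t\|_W\le\|B_1p_t\|_W .
\]
Since $D(0)=0$, we have $A_t(0)=0$. Approximating $B_1$ in norm by operators of finite rank with bounded kernels, we see that $\|B_1p\|_W\le\epsilon\|p\|+C_\epsilon\|p\|_{L^1}$ for every $\epsilon>0$. We integrate, apply \eqref{rate} with $\Xi=\Sigma^\nu_t+JA_t$, and choose $\epsilon$ small. This gives
\begin{equation}\label{L1}
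\int_0^T\big(\|\gamma\|+\|\sigma_t\|+\|A_t\|_W\big)dt\le C+C\int_0^T\|\gamma\|_{L^1}dt .
\end{equation}

\step2 Let $u=U(p,A)$ and $\E(t)=\E(u,A,p)$. Then $\E_t=-\la\sigma-\Sigma^\nu,p_t\ra-\nu\|A_t\|_W^2$. Multiplying the inequality in (A2) by $\gamma$ and integrating, we obtain
\begin{equation}\label{en}
\E(t)+c_1\int_0^t\|\gamma\|_{L^1}\le C+\int_0^t\la\Sigma-\varrho,p_t\ra+C\nu\int_0^T\|\gamma\| .
\end{equation}
After an integration by parts in time, the middle term on the right is at most $C(1+\sup\E^{1/2})$. We check this for both alternatives in (A2), noting that $\|\sk\nabla u\|^2\le C\E$ by \eqref{series}.

If $\beta\equiv0$, then $\tr p=\tr p^0$. The inequality $\|\nabla u\|^2\le\|\dv u\|^2+2\|\sk\nabla u\|^2$, which holds on $V$, then gives $\|p\|\le C(1+\E^{1/2})$. If instead $\varrho$ equilibrates $f$, then \eqref{B1} for the elastic response gives
\[
\la\Sigma-\varrho,p\ra=\la\Sigma-\varrho,p-\ve(u)\ra-2\mu_c\la\sk\nabla u^E-A^E,\sk\nabla u\ra .
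\]
The same identity holds with $\Sigma,\varrho,u^E,A^E$ replaced by their time derivatives. In both cases the bound follows.

Now \eqref{L1} and \eqref{en} bound $\sup\E+\int_0^T\|\gamma\|_{L^1}dt$ for small $\nu$, and \eqref{L1} finishes the proof.\kon

\noindent\textbf{\emph{Proof of Theorem \ref{main}:}}
(a) Take the solutions with $\sigma=\Sigma^\nu-G_1p$ from Theorem \ref{appr}, and let $(u,A)$ minimize $\E(\cdot,\cdot,p)$. By \eqref{rate}, $\|\gamma\|+\|\sigma_t\|\le C\|\Sigma^\nu_t\|$. Along a sequence $\nu\to0$, the solutions therefore converge weakly in $H^1(0,T;X)$ and the multipliers weakly in $L^2(L^2)$. The linear equations pass to the limit. The flow rule does so by Theorem \ref{comp}, with $t_j$ the identity.

(b) Take the solutions of \eqref{visc} with $\nu=\nu_j\to0$. Introduce the parameter $\tau\in[0,1]$ proportional to
\[
t+\int_0^t\big(\|\gamma\|+\|\sigma_t\|+\|A_t\|_W\big),
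\]
and let $t_j(\tau)$ be the inverse function. Denote the reparametrized solutions by the index $j$, with $\gamma_j=t_j'\,\gamma\circ t_j$. They satisfy \eqref{flow}. By Theorem \ref{len}, $t_j,\sigma_j,u_j,A_j,p_j,z_j$ are uniformly Lipschitz, and $\gamma_j$ is bounded in $L^\infty(0,1;L^2)$. Along a subsequence $t_j\to t$ uniformly, and the other functions converge weakly. The first equation in \eqref{visc} and Theorem \ref{comp} give properties 1 and 2 of Definition \ref{par}.

It remains to prove property 3. The equation $\nu A_t+A=\A u$ with $A(0)=\A u(0)$ shows that $A(t)$ is a weighted average of earlier values of $\A u$. Since $\A$ is compact, all values of $A_j$ and of $D_j=\A u_j-A_j$ lie in a fixed compact subset of $W$. Hence $D_j\to D$ in $C([0,1];W)$. Moreover
\[
\nu_jA_j'=t_j'D_j .
\]
On a compact interval where $D\ne0$ it follows that $t_j'\to0$ uniformly and $A_j'=\|A_j'\|_WD_j/\|D_j\|_W$. Taking a weak-$*$ limit of $\|A_j'\|_W$, we get $t'=0$ and $A'\in[0,\infty)D$ there. Finally we add $(u^E,A^E)\circ t$, which is of class $H^1$ in $\tau$ and is constant on these intervals.\kon

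\section{Proof of the results on stability and localization}
\noindent\textbf{\emph{Proof of Theorem \ref{stab}:}}
Part (a) follows from \eqref{red} and Theorem \ref{comp}.

For (b) we construct laminates. Let $F(w_*)=0$ and $L(w_*,\xi)<0$, where $w_*=(\sigma_*,z_*)$. By continuity we may assume that $\xi=\xi_0/|\xi_0|$ with $\xi_0\in\mathbb Z^3$. Let $(\sigma^+,z^+,p^+)$ solve \eqref{slide} with $\dot\sigma=0$, $\gamma_0=1$ and initial value $(w_*,0)$. Put
\[
\sigma^-=\sigma^++\hat G(\xi)p^+,\qquad z^-=z_*,\qquad p^-=0 .
\]
At $t=0$ we have $F(w^-)_t=L(w_*,\xi)<0$. Hence both paths satisfy \eqref{flow} on a short interval $[0,T]$, with $\gamma=1$ and $\gamma=0$, respectively.

Let $a(t)$ be the minimizer in \eqref{sym0} for $p^+(t)$, and put $\ve^\pm=\C^{-1}\sigma^\pm+p^\pm$. The identity $\hat G(\xi)p^+=\C(p^+-\sym a\otimes\xi)$ and the Euler-Lagrange equation give
\begin{equation}\label{jump}
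\ve^+-\ve^-=\sym a\otimes\xi,\qquad(\sigma^+-\sigma^-+2\mu_c\sk a\otimes\xi)\,\xi=0 .
\end{equation}
Let a bar now denote the average of the two paths. Let $\chi$ be a $1$-periodic sawtooth function with mean zero and slopes $\pm\frac12$, and define
\[
u_j=\bar\ve x+\frac{\chi(j\xi_0\cdot x)}{j|\xi_0|}\,a,\qquad(\sigma_j,z_j,p_j)=(\sigma^\pm,z^\pm,p^\pm)\ \text{ where }\chi'(j\xi_0\cdot x)=\pm\tfrac12 .
\]
Let $A_j\in W$ solve \eqref{B2}. Since $\chi'(j\xi_0\cdot x)\rightharpoonup0$, we have $A_j\to0$ in $C^1([0,T];W)$. By \eqref{jump}, equation \eqref{B1} holds with
\[
\la f_j,v\ra=\int_\Omega(\bar\sigma-2\mu_cA_j)\cdot\nabla v\,dx .
\]
As boundary data we take $A_D=0$, and $u_D=\bar\ve x$ in case (P). In case (D) we take
\[
u_{D,j}=\bar\ve x+\big(1-j\operatorname{dist}(x,\partial\Omega)\big)_+(u_j-\bar\ve x).
\]
The last term and its time derivative are bounded in $W^{1,\infty}$ and are supported in a strip of vanishing measure.

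We have thus constructed strong solutions with convergent data and $0\le\gamma_j\le1$. The weak limit of $(w_j,p_j)$ is $(\bar w,\bar p)$. At $t=0$ we have $F(\bar w)_t=\frac12L(w_*,\xi)<0$. At the same time $(\bar p_t,\bar z_t)=\frac12(m,h)(w_*)$, which is non-zero because $L(w_*,\xi)\ne0$. For small $t>0$ the limit therefore flows plastically while $F(\bar w)<0$, and it violates \eqref{flow}.\kon

\noindent\textbf{\emph{Proof of Corollary \ref{sharp}:}}
Suppose that $\inf(\partial_sk-H_{\rm cr})>0$. By \eqref{exH}, condition \eqref{E} holds with $\theta=\theta_c$ if $\theta_c<M$, and otherwise with $\theta$ close to $M$.

Suppose that $\partial_sk<H_{\rm cr}$ for some value of $(\tr\sigma,s)$. Every unit deviator equals $\dev n$ at a state of the yield surface which has this value and satisfies $b=\frac cd\dev n$. At such a state $H=\partial_sk$. Choose the deviator with components $p_1=x\in[-1,1]$ and $p_3=0$ in the splitting of Lemma \ref{coer}. Polarizing \eqref{symb}, we obtain
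\[
L=\partial_sk+\theta_c(1-x^2)+M\Big(x-\frac{\alpha+\beta}{\sqrt6}\Big)^2-\frac M6(\alpha-\beta)^2 .
\]
In case (i) take $x=0$ if $\theta_c\le M$ and $x=1$ otherwise. In case (ii) take $x=M(\alpha+\beta)/(\sqrt6\,(M-\theta_c))$. Then $L=\partial_sk-H_{\rm cr}<0$, and Theorem \ref{stab}(b) applies.\kon

\noindent\textbf{\emph{Proof of Theorem \ref{band}:}}
(a) The operator $G_1$ is a periodic Fourier multiplier. Its symbol is $2\mu\dev$ at frequency zero. At a frequency $\xi\in2\pi\mathbb Z^3\setminus\{0\}$ it is given by \eqref{symb}, with $\theta_c$ replaced by $2(\mu^{-1}+\mu_c^{-1}+l_c^{-1}|\xi|^{-2})^{-1}$. By the periodic Mikhlin theorem and Lemma \ref{coer}, $G_1$ satisfies (G1) and (G2) on $Q=\Omega$.

Here $\Xi=\Sigma_t$, so $P\Xi=0$, and $Pw(0)=0$. Hence \eqref{iter} gives $Pw=0$. At almost every time, either $F(w)<0$ and $\gamma=0$, or $K[w]\gamma=n\cdot\Sigma_t$ is constant in space. As $K[w]$ is invertible and preserves constants, $\gamma$ is constant in space, and so is $p$.

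(b) We have $D'=0$ almost everywhere on $\{D=0\}$. After subtraction of the elastic response, $(u',A')$ therefore minimizes $\E(\cdot,\cdot,p')$ there. Comparison with $(0,0)$ gives $\|\nabla u'\|\le C\|\gamma\|$. Testing the differentiated equation \eqref{B2} with $A'$ gives $\|A'\|+L_c\|\nabla A'\|\le C\|\gamma\|$. The operator $J$ is bounded on $L^2$, commutes with translations and does not depend on $l_c$, so $JA'$ satisfies the same bound. By the inequalities of H\"older and Sobolev on each cube,
\[
\|JA'\|_{L^2(Z)}\le C\vartheta^{1/3}\big(\|JA'\|+L_c\|\nabla JA'\|\big)\le C\vartheta^{1/3}\|\gamma\| .
\]
Insert this into \eqref{rate} with $\G=G$ and $\Xi=(\Sigma\circ t)'+JA'$, and choose $\vartheta$ small.\kon

\end{document}
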